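\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{The hyperelliptic involution and independent generic sets\\
in the theory of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be the fundamental group of the closed orientable surface of genus two.
Louder, Perin and Sklinos proved that $\Z * S$, a model of the theory of free
groups, has maximal independent sets of generic elements of cardinalities $2$
and $3$. We give a simpler proof. The two sets still come from the solution of
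Tarski's problem, but their maximality is proved by classical combinatorial
group theory and an identity between quaternions. Perin's classification of
elementary subgroups, JSJ decompositions and the shortening argument are no
longer needed.
\end{abstract}

\section{Introduction}

This note concerns the main example in the paper \cite{LPS} of Louder, Perin
and Sklinos, which shows that generic elements do not assign a well defined
dimension to a model of the theory of free groups.

Non abelian free groups all have the same first order theory $T_{fg}$, by Sela
\cite{Sel6} and Kharlampovich--Myasnikov \cite{KM}. This theory is stable
\cite{Sel8}, and by work of Poizat and Pillay it has a single generic type
$p_0$ over the empty set. Pillay \cite{Pillay} showed that in the free group
$\F_k$ of finite rank $k \geq 2$, the maximal independent sets of realizations
of $p_0$ are the bases, so they all have $k$ elements. Other models behave
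differently.

\begin{theorem}[{\cite[Proposition 5.1 and Remark 5.2]{LPS}}]\label{Main}
Let $S$ be the fundamental group of the closed orientable surface of genus two,
and let $n \geq 1$. Then $S * \F_n$ is a model of $T_{fg}$ which contains
maximal independent sets of realizations of $p_0$ of cardinalities $n+1$ and
$n+2$. In particular, $\Z * S$ contains such sets of cardinalities $2$ and $3$.
\end{theorem}

The proof in \cite{LPS} rests on a characterization of independent generic
tuples by hyperbolic towers \cite[Theorem 7.1]{PS}, and it uses both
implications. The first, that a tower gives an elementary embedding, belongs to
Sela's solution of Tarski's problem. It shows that the group is a model of
$T_{fg}$, and it produces the two sets. Maximality is deduced from the converse
implication. This goes back to Perin \cite{Perin}, and requires JSJ
decompositions, the shortening argument, and the construction of hyperbolic
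floors from preretractions. The tower which it yields must then be compared
with the given one, using the description of cyclic splittings of surface
groups. Br\"uck \cite[Theorem 4.5]{Bruck} carried out this comparison in detail
and in greater generality, and obtained models in which the ratio of the two
cardinalities is arbitrarily large.

We keep the sets of \cite{LPS} and the appeal to Sela's theorem. An input of
this kind is unavoidable, since the statement already asserts that a group
which is not free is a model of $T_{fg}$. We dispense with the converse
implication and with the comparison of towers. They are replaced by a direct
argument, given here in full, whose main tools are the Kurosh subgroup theorem
and Nielsen's description of $\mathrm{Out}(\F_2)$. The other results of
\cite{LPS}, on realizing and omitting types and on the homogeneity of $S$, are
not treated here.

Here is the idea for $n=1$. A finitely generated elementary subgroup of
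$S * \Z$ is a retract, and $S*\Z$ does not map onto $\F_4$, so every independent
generic triple is maximal. The independent pair consists of conjugates of two
disjoint simple closed curves. If it extended to a triple, then suitable
conjugates of these curves would form a basis of the image of $S$ under every
retraction onto the subgroup generated by the triple. In a free quotient of
rank two, the hyperelliptic involution inverts both elements of a basis up to a
common conjugation. This is a first order condition, and a parity count shows
that our two curves do not satisfy it in $S*\Z$.

Section \ref{ModelSec} contains the model theory we need, and Section
\ref{SurfaceSec} the facts about surface groups. In Section \ref{RankSec} we
establish the obstruction just described, and in Section \ref{MaxSec} we deduce
Theorem \ref{Main}.

\section{Independence and elementary subgroups}\label{ModelSec}

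The type $p_0$ is stationary, so the independent $k$-tuples of realizations of
$p_0$ are exactly the realizations of one complete type $p_0^{(k)}$. For
$k \geq 2$, this is the type of a basis in $\F_k$ \cite[Fact 1.10]{Pillay}.
Forking enters this note only through the following consequence, which appears
in the proof of \cite[Theorem 2.1]{Pillay}.

\begin{lemma}\label{Dictionary}
Let $k \geq 2$. A $k$-tuple $\bar u$ in a model of $T_{fg}$ realizes
$p_0^{(k)}$ if and only if it is a basis of a free elementary subgroup.
\end{lemma}

\begin{proof}
Let $\bar e$ be a basis of $\F_k$. Every element of $\F_k$ is a word in
$\bar e$, so $\bar e$ and $\bar u$ have the same type exactly when the morphism
sending $\bar e$ to $\bar u$ is an elementary embedding.
\end{proof}

The next observation is standard, and is also the starting point of
\cite{Perin}.

\begin{lemma}\label{Transfer}
Let $K$ be a finitely generated elementary subgroup of a finitely presented
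group $G$. If $\phi$ is a formula without parameters and
$G \models \phi(\bar g)$, then there is a retraction $r: G \to K$ such that
$K \models \phi(r(\bar g))$. In particular, $K$ is a retract of $G$.
\end{lemma}

\begin{proof}
Let $\langle \bar s \mid R(\bar s)=1 \rangle$ be a finite presentation of $G$,
and let $\bar u$ generate $K$. Choose tuples of words with $\bar u = U(\bar s)$
and $\bar g = W(\bar s)$. The sentence
\[
\exists \bar x \; \bigl( R(\bar x)=1 \;\wedge\; U(\bar x)=\bar u \;\wedge\;
\phi(W(\bar x)) \bigr)
\]
has parameters in $K$ and holds in $G$, so it holds in $K$. Define $r$ by
sending $\bar s$ to a witness.
\end{proof}

\section{Surface groups}\label{SurfaceSec}

We write $[x,y]=xyx^{-1}y^{-1}$. From now on $n \geq 1$ is fixed, $F$ is the
free group with basis $z_1, \ldots, z_n$, and
\[
S = \langle a_1,b_1,a_2,b_2 \mid [a_1,b_1]=[a_2,b_2] \rangle,
\qquad c=[a_1,b_1], \qquad G = S * F.
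\]
The group $G$ is torsion-free hyperbolic, so its non trivial elements have
cyclic centralizers. We count the trivial group as cyclic.

\subsection{Hyperbolic floors}

We use the following case of Sela's elementary embedding theorem. The theorem
is stated in \cite[Theorem 2.1]{GLS}, where it is extracted from the proof of
\cite[Theorem 7.6]{Sel7}. It will serve to construct the two independent sets,
and plays no part in the proof that they are maximal.

\begin{theorem}[Sela]\label{Sela}
Let $X$ be a finite connected graph with non abelian fundamental group $H$.
Attach to $X$ a compact connected surface $\Sigma$ with non empty boundary, by
gluing each boundary component along a homotopically non trivial loop. Let
$\Gamma$ be the fundamental group of the resulting space. Suppose that $\Gamma$
is torsion-free hyperbolic, that $\Sigma$ is a once punctured torus or
$\chi(\Sigma) \leq -2$, and that some retraction $\Gamma \to H$ sends
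$\pi_1(\Sigma)$ to a non abelian group. Then $H$ is an elementary subgroup of
$\Gamma$.
\end{theorem}

\subsection{Free quotients}

The first lemma is the classical bound on free quotients of a surface group.

\begin{lemma}\label{Rank}
Let $r$ be a morphism from $G$ onto a free group $K$. Then $K$ has rank at most
$n+2$. If its rank is $n+2$, then $r(S)$ has rank $2$, the map $r$ is injective
on $F$, and $K = r(S) * r(F)$.
\end{lemma}

\begin{proof}
The group $r(S)$ is free, so its second cohomology vanishes. Hence
$H^1(r(S);\Q)$ embeds in $H^1(S;\Q) \simeq \Q^4$ as a subspace which is
isotropic for the cup product. This form is non degenerate, so $r(S)$ has rank
at most $2$. A basis of $r(S)$ together with $r(z_1), \ldots, r(z_n)$ is then a
generating tuple of $K$ of length at most $n+2$. If $K$ has rank $n+2$, such a
tuple has length $n+2$ and is a basis \cite[Proposition I.2.7]{LS}.
\end{proof}

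\subsection{The hyperelliptic involution}

For $i=1,2$, set
\[
\iota(a_i) = (a_ib_i)\, a_i^{-1} (a_ib_i)^{-1}, \qquad
\iota(b_i) = (a_ib_i)\, b_i^{-1} (a_ib_i)^{-1}.
\]
This defines an automorphism of each free group $\langle a_i,b_i \rangle$,
which sends $c$ to $(a_ib_i)[a_i^{-1},b_i^{-1}](a_ib_i)^{-1}=c$. We thus get
an automorphism $\iota$ of $S$, which acts as $-1$ on the abelianization; its
outer class is the hyperelliptic involution. We extend $\iota$ to $G$ by the
identity on $F$.

It is well known that $\iota$ acts trivially on $\mathrm{SL}_2$-characters of
$S$ (see \cite{HS} and \cite{MW} for related statements). The next lemma is a
form of this fact. Its proof uses J{\o}rgensen's Lie product $UV-VU$, for which
see \cite{Goldman}.

\begin{lemma}\label{Inverts}
Let $f$ be a morphism from $S$ to a free group $B$ of rank $2$, with
$f(c) \neq 1$. Suppose that $f$ sends $\alpha_1,\alpha_2 \in S$ to a basis of
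$B$. Then there is $h \in B$ such that
\[
f(\iota(\alpha_i)) = h\, f(\alpha_i)^{-1} h^{-1} \quad \text{for } i=1,2.
\]
\end{lemma}

\begin{proof}
Let $U,V$ be unit quaternions, and put $J=UV-VU$. Since $U+U^{-1}$ is real,
\[
JU-U^{-1}J = (U+U^{-1})VU - V(U+U^{-1})U = 0.
\]
Thus $JU=U^{-1}J$, and by symmetry $JV=V^{-1}J$. The quaternion $M=[U,V]-1$ is
equal to $JU^{-1}V^{-1}=UVJ$, and therefore
\begin{equation}\label{Identity}
MX = (UV)X^{-1}(UV)^{-1}M \quad \text{for } X \in \{U,V\}.
\end{equation}

By Hausdorff, $\mathrm{SO}(3)$ contains a free group of rank $2$
\cite[Theorem 2.1]{Wagon}. Lifting a basis, we may regard $B$ as a group of
unit quaternions. Apply \eqref{Identity} to the two pairs
$(U,V)=(f(a_i),f(b_i))$. Both give the same quaternion $M=f(c)-1$, which is
non zero. Hence $Mf(s)M^{-1}=f(\iota(s))$ for the four generators $s$ of $S$,
and so for all $s \in S$.

Conjugation by $M$ thus restricts to an automorphism of $B=f(S)$ which acts as
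$-1$ on the abelianization. So does the automorphism which inverts
$f(\alpha_1)$ and $f(\alpha_2)$. By Nielsen's theorem
\cite[Proposition I.4.5]{LS}, two automorphisms of $\F_2$ which agree on the
abelianization differ by an inner automorphism.
\end{proof}

In $G$ itself, no such element $h$ exists for conjugates of $a_1$ and $a_2$.

\begin{lemma}\label{Parity}
Let $\alpha_i=g_ia_ig_i^{-1}$ with $g_1,g_2 \in G$. There is no $h \in G$ such
that $\iota(\alpha_i)=h\alpha_i^{-1}h^{-1}$ for both $i=1$ and $i=2$.
\end{lemma}

\begin{proof}
Let $\epsilon: G \to \Z/2\Z$ be the exponent sum of $b_1$ modulo $2$, and note
that $\epsilon \circ \iota = \epsilon$. The equation
$\iota(\alpha_i)=h\alpha_i^{-1}h^{-1}$ says that
$(hg_i)^{-1}\iota(g_i)\,a_ib_i$ commutes with $a_i$. The centralizer of $a_i$
is $\langle a_i \rangle$, because $a_i$ is not a proper power even in the
abelianization. Applying $\epsilon$, we get $\epsilon(h)=\epsilon(b_i)$. But
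$\epsilon(b_1) \neq \epsilon(b_2)$.
\end{proof}

\section{Free elementary subgroups of maximal rank}\label{RankSec}

We first show that a free elementary subgroup of rank $n+2$ has a large
intersection with some conjugate of $S$. The argument uses immersions of trees
in the manner of Stallings \cite{Stallings}.

\begin{lemma}\label{Intersection}
Let $K$ be an elementary subgroup of $G$ which is free of rank $n+2$. Then
$S \cap g^{-1}Kg$ is non cyclic for some $g \in G$.
\end{lemma}

\begin{proof}
Suppose that all these intersections are cyclic. Write each element of a basis
of $K$ as a product $x_1 \cdots x_m$ of elements of $S \cup F$. Let $P$ be the
finite set of all the prefixes $x_1 \cdots x_j$ of these products, for
$0 \leq j \leq m$, and put $D = S \cap P^{-1}KP$.

We claim that some retraction $r: G \to K$ kills no non trivial element of $D$.
For $p,q \in P$, the set $S \cap p^{-1}Kq$ is either empty or a coset of
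$S \cap p^{-1}Kp$. So $D$ is a finite union of cosets $\langle u \rangle d$.
For each of them, let $v=[u,d]$ if $u$ and $d$ do not commute, and let $v$
generate the cyclic group $\langle u,d \rangle$ if they do. By Lemma
\ref{Transfer}, there is a retraction $r$ which kills none of the finitely many
non trivial elements $v$. In the first case $r(d) \notin \langle r(u) \rangle$,
and in the second $r$ is injective on $\langle u,d \rangle$ since $K$ is
torsion-free. This proves the claim.

Let $T$ be the Bass--Serre tree of $S*F$: its edges are the elements $g \in G$,
and $g$ joins the vertices $gS$ and $gF$. By Lemma \ref{Rank} we have
$K=r(S)*r(F)$, so $g \mapsto r(g)$ defines a map from $T$ to the Bass--Serre
tree of this second free product. The edges in $P$ form a connected set which
contains $1$ and a basis of $K$, so the edges in $KP$ form a subtree $Y$ of
$T$. If two distinct edges $e,e'$ of $Y$ share a vertex, then $e^{-1}e'$ is a
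non trivial element of $D$ or of $F$, and so $r(e) \neq r(e')$ by the claim or
by Lemma \ref{Rank}. A locally injective map between trees is injective, hence
$r$ is injective on $KP$.

For $p \in P$, the elements $p$ and $r(p)$ of $KP$ have the same image, so
$p=r(p) \in K$. Each factor $x_j$ therefore lies in the cyclic group $S \cap K$
or in $F \cap K \leq r(F)$. It follows that $K$ is generated by $n+1$ elements,
a contradiction.
\end{proof}

Recall the Kurosh subgroup theorem \cite[I.5.5]{Serre}. A subgroup $H$ of a
free product $A_1 * \cdots * A_m$ is the free product of a free group and of
the groups $H \cap gA_ig^{-1}$, where for each $i$ the element $g$ runs over
suitable representatives of the double cosets $HgA_i$, with $1$ representing
$HA_i$.

\begin{proposition}\label{Obstruction}
Let $K$ be an elementary subgroup of $G$ which is free of rank $n+2$. No basis
of $K$ contains both a $G$-conjugate of $a_1$ and a $G$-conjugate of $a_2$.
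\end{proposition}

\begin{proof}
Suppose that $u_1, \ldots, u_{n+2}$ is a basis of $K$, with $u_i$ conjugate to
$a_i$ for $i=1,2$. After conjugating $K$, we may assume by Lemma
\ref{Intersection} that $B = S \cap K$ is not cyclic. By Kurosh's theorem, $B$
is a free factor of $K$. If $r: G \to K$ is a retraction, then
$B \leq r(S) \leq K$, so $B$ is also a free factor of $r(S)$. Since $r(S)$ has
rank $2$ by Lemma \ref{Rank}, we obtain
\begin{equation}\label{Image}
r(S)=B \quad \text{for every retraction } r: G \to K.
\end{equation}

Take one retraction $r$. For $i=1,2$, the element $r(a_i)$ of $B$ is conjugate
in $K$ to $r(u_i)=u_i$. Kurosh's theorem, applied to the subgroup $B$ of
$\langle u_1 \rangle * \cdots * \langle u_{n+2} \rangle$, then gives a free
factor $\langle \alpha_1 \rangle * \langle \alpha_2 \rangle$ of $B$ with
$\alpha_i$ conjugate to $u_i$, and hence to $a_i$. As $B$ has rank $2$, the
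elements $\alpha_1,\alpha_2$ of $S$ form a basis of $B$.

By Lemma \ref{Parity}, the tuple
$(c,\alpha_1,\alpha_2,\iota(\alpha_1),\iota(\alpha_2))$ satisfies in $G$ the
formula
\[
\phi(w,x_1,x_2,y_1,y_2): \quad w \neq 1 \;\wedge\; \neg \exists h \,
\bigl( y_1=hx_1^{-1}h^{-1} \wedge y_2=hx_2^{-1}h^{-1} \bigr).
\]
By Lemma \ref{Transfer}, its image under some retraction $r': G \to K$
satisfies $\phi$ in $K$. In particular $r'(c) \neq 1$. But $r'$ maps $S$ onto
$B$ by \eqref{Image}, and it fixes the basis $\alpha_1,\alpha_2$ of $B$. Lemma
\ref{Inverts}, applied to $r'|_S$, provides an element $h \in B \leq K$ of the
kind excluded by $\phi$.
\end{proof}

\section{Maximal independent sets}\label{MaxSec}

For $n=1$, the two sets and the two floors below are those of
\cite[Proposition 5.1]{LPS}, written in our presentation of $S$.

\begin{proof}[Proof of Theorem \ref{Main}]
Consider the sets
\[
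I_1 = \{a_1,\, b_1,\, z_1, \ldots, z_n\}, \qquad
I_2 = \{a_1,\, z_1a_2z_1^{-1},\, z_2, \ldots, z_n\},
\]
of cardinalities $n+2$ and $n+1$. We check that Theorem \ref{Sela} applies to
each of them.

\begin{enumerate}
\item The group $G$ is obtained from the free group on $I_1$ by attaching along
$[a_1,b_1]$ a once punctured torus with group $\langle a_2,b_2 \rangle$. Sending
$a_2$ to $a_1$ and $b_2$ to $b_1$ defines a retraction, under which this group
has non abelian image.

\item Put $x=a_1$, $y=z_1a_2z_1^{-1}$, $t_1=b_1$, $t_2=b_2z_1^{-1}$ and
$t_3=z_1^{-1}$. This change of generators is invertible, and gives
\[
G = \langle x,y,z_2,\ldots,z_n,t_1,t_2,t_3 \mid
x \cdot t_1x^{-1}t_1^{-1} \cdot t_2yt_2^{-1} \cdot t_3y^{-1}t_3^{-1}=1 \rangle .
\]
Thus $G$ is obtained from the free group on $I_2$ by attaching a four times
punctured sphere, of characteristic $-2$, along $x$, $x^{-1}$, $y$ and
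$y^{-1}$. Killing $t_1,t_2,t_3$ defines a retraction, which sends the group of
this surface onto the non abelian group $\langle x,y \rangle$.
\end{enumerate}

Hence $I_1$ and $I_2$ are bases of free elementary subgroups of $G$. So $G$ is
a model of $T_{fg}$, and by Lemma \ref{Dictionary} both are independent sets of
realizations of $p_0$.

If $I_1$ were not maximal, Lemma \ref{Dictionary} would give a free elementary
subgroup of rank $n+3$. It would be a retract of $G$ by Lemma \ref{Transfer},
contradicting Lemma \ref{Rank}. If $I_2$ were not maximal, it would be part of
a basis of a free elementary subgroup of rank $n+2$, contradicting Proposition
\ref{Obstruction}.
\end{proof}

\begin{remark}
As in \cite[Section 6]{LPS}, it follows that $\Z * S$ is not homogeneous. The
pairs $(a_1,b_1)$ and $(a_1,z_1a_2z_1^{-1})$ have the same type, but only the
first extends to a realization of $p_0^{(3)}$, so they lie in different orbits
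of the automorphism group.
\end{remark}

\end{document}
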